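\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ct}{\mathcal{C}}
\newcommand{\wh}{\widehat}

\title{A short proof of global existence and large-time profiles for the viscous Jordan-Moore-Gibson-Thompson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Takeda proved that the viscous Jordan-Moore-Gibson-Thompson (JMGT) equation in $\R^n$, $n\geqslant1$, has global small data Sobolev solutions with the same growth and decay rates as the linearized equation, and they approximated these solutions by diffusion-waves. We give a short, self-contained proof under the same hypotheses. The linear estimates follow from factoring the characteristic cubic at a real root. The nonlinear problem is solved by a contraction in a single norm, the $H^{s+1}$ norm of $(\psi_t,\nabla\psi)$ in self-similar variables. The same estimates give the first- and second-order profiles and their optimality, with some coefficients corrected.

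\medskip
\noindent\textbf{AMS Classification (2020)} Primary: 35L75; Secondary: 35A01, 35B40.
\end{abstract}

\section{Introduction}
\subsection{Background of the model}
When heat conduction in a thermoviscous gas obeys Cattaneo's law, weakly nonlinear sound waves are governed by an equation of third order in time \cite{Jordan}. With unit sound speed, the real-valued velocity potential $\psi$ solves the JMGT equation
\begin{equation}\label{JMGT}
\begin{cases}
\tau\psi_{ttt}+\psi_{tt}-\Delta\psi-(\delta+\tau)\Delta\psi_t=\partial_tQ(\partial\psi),&x\in\R^n,\ t>0,\\
(\psi,\psi_t,\psi_{tt})(0,x)=(\psi_0,\psi_1,\psi_2)(x),&x\in\R^n,
\end{cases}
\end{equation}
where
\[
\partial\psi:=(\psi_t,\nabla\psi),\qquad Q(\partial\psi):=\frac{B}{2A}(\psi_t)^2+|\nabla\psi|^2 .
\]
Here $\tau>0$ is the thermal relaxation time, $B/A>0$ is the parameter of nonlinearity, and $\delta$ is the diffusivity of sound. We consider the viscous case $\delta>0$. Setting $Q=0$ gives the Moore-Gibson-Thompson (MGT) equation.

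\subsection{Earlier research on the Cauchy problem}
Decay rates for the MGT equation in $\R^n$ were found by Pellicer and Said-Houari \cite{PS} and sharpened by Chen and Ikehata \cite{CI}. For \eqref{JMGT} in $\R^3$, global solutions were constructed by energy methods in \cite{RS,S1,S2}. See \cite{Kal} for a survey.

Chen and Takeda \cite{CT} treated all dimensions. Their main result \cite[Theorem 3.1]{CT} gives global existence, with no loss of decay, for small integrable data in $H^{s+2}\times H^{s+1}\times H^s$, $s>(n/2-1)^+$. From it they derive profiles of first order for $n\geqslant2$ and of second order for $n\geqslant3$. Their linear theory studies the characteristic roots in three frequency zones and expands Cardano's formula. Their contraction runs in a sum of six or seven time-weighted norms, depending on $n$. It uses the fractional Leibniz and Gagliardo-Nirenberg inequalities, and for $n=1$ it needs a further decomposition of the Duhamel integral together with estimates of $\psi_t\psi_{tt}$ and $\nabla\psi\cdot\nabla\psi_t$.

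We know of no other proof of the full theorem. The closest later works use similar tools. Chen \cite{Chen} considers the Westervelt nonlinearity, which does not contain $\nabla\psi$, and constructs and estimates $\psi_t$ alone. Chen, Liu and Luo \cite{CLL} add a weak damping, and again need a special representation to handle $\psi_{tt}$ when $n=1$.

\subsection{Aims of the paper}
We reprove the existence theorem of \cite{CT} in full (Theorem \ref{T:exist}). We also obtain the linear and nonlinear profile theorems (Theorems \ref{T:lin}, \ref{T:first} and \ref{T:second}), with the corrections explained in Remark \ref{R:corr}. There are three simplifications.
\begin{itemize}
\item \emph{One kernel.} The solution is expressed through one scalar function $K$, which is the convolution in time of an exponential and a damped oscillator. Estimating it requires no expansion of the roots and no discussion of multiple roots.
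\item \emph{One norm.} The contraction involves only $\partial\psi$, measured in $H^{s+1}$ after a parabolic change of scale. The only nonlinear estimate is the algebra property of $H^{s+1}$.
\item \emph{One Duhamel estimate.} It covers $\psi$, $\psi_t$ and $\psi_{tt}$ in all dimensions at once. The term $\partial_tQ(\partial\psi)$ is never estimated, and $n=1$ needs no separate argument.
\end{itemize}
The whole existence proof consists of Subsections \ref{S:norm}--\ref{S:rep} and Section \ref{S:exist}. It uses only textbook facts.

Several ingredients are borrowed. Moving the time derivative from $Q$ to the kernel is done in \cite{CT}, and solving for a first derivative alone appears in \cite{Chen}. The location of the real root, and the use of Lyapunov functions in the Fourier space for this equation, are in \cite{PS}. Self-similar variables are a standard tool for parabolic and damped wave equations \cite{BKL,GR}, and splitting a Duhamel integral at $t/2$ is classical. The space-time integral of the nonlinearity enters the second-order profile as it does for convection-diffusion equations \cite{Zua}. The lower bounds in the appendix follow \cite{Ike,IO,CT}.

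\subsection{Notation}
We write $\wh f(\xi)=\int\e^{-ix\cdot\xi}f(x)\dd x$ and
\[
r:=|\xi|,\qquad \jr:=\sqrt{1+r^2},\qquad \rho:=\frac{r^2}{1+r^2},\qquad b:=\delta+\tau,\qquad\gamma:=\frac{\delta(4\tau-\delta)}{8}.
\]
The Sobolev norms are $\|f\|_{H^q}=\|\jr^q\wh f\|_{L^2}$ and $\|f\|_{\dot H^q}=\|r^q\wh f\|_{L^2}$. The constant $c>0$ may decrease from line to line. Like the constants in $\lesssim$ and in the two-sided relation $\approx$, it is independent of $t$, $\xi$ and the data. Since $\rho\leqslant1$,
\begin{equation}\label{absorb}
\rho^{\alpha}\e^{-c\rho t}+\e^{-ct}\lesssim(1+t)^{-\alpha}\e^{-c\rho t/2}\qquad(\alpha\geqslant0).
\end{equation}
As in \cite{CT}, the data space is $\A_s:=(H^{s+2}\cap L^1)\times(H^{s+1}\cap L^1)\times(H^s\cap L^1)$, and the rates are
\[
\D_{n,q}(t):=(1+t)^{\frac{1-q}{2}-\frac n4}\ \ (q\geqslant1),\qquad
\D_{n,0}(t):=\begin{cases}(1+t)^{\frac12}&\text{if }n=1,\\ \sqrt{\ln(\e+t)}&\text{if }n=2,\\ (1+t)^{\frac12-\frac n4}&\text{if }n\geqslant3.\end{cases}
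\]
Outside the appendix, the indices $\ell$ and $k$ range over
\[
\ell\in\{0,1,2\},\qquad 0\leqslant k\leqslant s+2-\ell .
\]
A statement containing $\D_{n,k+\ell}$ is made where this rate is defined, that is, for $k+\ell\notin(0,1)$. Finally, the diffusion-waves $J_j$, $j=0,1,2,\dots$, are given by
\[
\wh J_j(t,\xi):=r^{j-1}\sin\Big(rt+\frac{j\pi}2\Big)\e^{-\frac\delta2r^2t},\qquad\text{so that}\quad J_{j+2}=\Delta J_j .
\]

\section{Estimates and profiles for the MGT equation}
\subsection{Preliminaries: Sobolev norms in self-similar variables}\label{S:norm}
For $q,t\geqslant0$, put $f^{[t]}(x):=(1+t)^{n/2}f(\sqrt{1+t}\,x)$ and
\[
\|f\|_{q,t}:=\|f^{[t]}\|_{H^q}=(1+t)^{\frac n4}\|w_t^q\wh f\|_{L^2},\qquad w_t:=\sqrt{1+(1+t)r^2}=\jr\sqrt{1+t\rho}.
\]
This norm is nondecreasing in $t$, and $\|f\|_{q,t}\lesssim\|f\|_{q,t/2}$. Since $w_t\geqslant\max\{1,\sqrt{1+t}\,r\}$,
\begin{equation}\label{read}
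\|f\|_{\dot H^k}\leqslant(1+t)^{-\frac k2-\frac n4}\|f\|_{q,t}\ \ (0\leqslant k\leqslant q),\qquad
\|\nabla f\|_{q,t}\leqslant(1+t)^{-\frac12}\|f\|_{q+1,t}.
\end{equation}

\begin{prop}
If $q>n/2$, then
\begin{equation}\label{prod}
\|f_1f_2\|_{q,t}+\|f_1f_2\|_{L^1}\lesssim(1+t)^{-\frac n2}\|f_1\|_{q,t}\|f_2\|_{q,t}.
\end{equation}
If $q\geqslant0$ and $|\wh f|\leqslant\e^{-c\rho t}\phi$, then
\begin{equation}\label{heat}
\|f\|_{q,t}\lesssim\|\jr^q\phi\|_{L^2}+\sup_{r\leqslant1}\phi .
\end{equation}
\end{prop}
\begin{proof}
We have $(f_1f_2)^{[t]}=(1+t)^{-n/2}f_1^{[t]}f_2^{[t]}$, and the dilation preserves the $L^1$ norm. So \eqref{prod} follows from the Cauchy-Schwarz inequality and the algebra property $\|uv\|_{H^q}\lesssim\|u\|_{H^q}\|v\|_{H^q}$, valid for $q>n/2$.

For \eqref{heat}, on $r\leqslant1$ use $\e^{-c\rho t}\lesssim\e^{-c(1+t)r^2/2}$ and substitute $\eta=\sqrt{1+t}\,\xi$. On $r\geqslant1$ use $w_t\leqslant\jr\sqrt{1+t}$. There the factor $\e^{-c\rho t}\leqslant\e^{-ct/2}$ absorbs all powers of $1+t$.
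\end{proof}

\subsection{Pointwise estimate for the kernel}
For $r>0$, let $K=K(t,r)$ be the solution of
\[
\tau K'''+K''+br^2K'+r^2K=0,\qquad K(0)=K'(0)=0,\quad \tau K''(0)=1,
\]
where primes denote time derivatives.

\begin{prop}\label{P:kernel}
For each integer $j\geqslant0$,
\begin{equation}\label{K}
|K^{(j)}(t,r)|\lesssim\jr^{j-2}\big(\rho^{\frac{j-1}2}\e^{-c\rho t}+\e^{-ct}\big)\qquad(t\geqslant0,\ r>0).
\end{equation}
\end{prop}
\begin{proof}
The characteristic polynomial is $p(\lambda)=(1+\tau\lambda)(\lambda^2+r^2)+\delta r^2\lambda$. Since $p(-1/\tau)=-\delta r^2/\tau<0$ and $p(-1/b)=\delta/b^3>0$, it has a root $-a$ with $1/b<a<1/\tau$. Write
\[
p(\lambda)=\tau(\lambda+a)(\lambda^2+2\mu\lambda+\omega^2).
\]
Comparing coefficients and using $p(-a)=0$, we find
\begin{equation}\label{coef}
2\tau\mu=1-\tau a=\frac{\delta ar^2}{a^2+r^2},\qquad\omega^2=\frac{r^2}{\tau a}.
\end{equation}
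Thus $\mu\approx\rho$ and $\omega\approx r$ for all $r>0$. In particular $\mu\lesssim\omega$.

Let $S''+2\mu S'+\omega^2S=0$ with $S(0)=0$, $S'(0)=1$. The energy $E:=(S')^2+(S'+2\mu S)^2+2\omega^2S^2$ satisfies
\[
E'=-4\mu\big((S')^2+\omega^2S^2\big)\leqslant-c\rho E,\qquad E(0)=2 .
\]
Hence $|S^{(j)}|\lesssim r^{j-1}\e^{-c\rho t}$ for $j=0,1$, and then for every $j$ by the equation for $S$. We may assume $c\leqslant1/(2b)$, so that convolution in time with $\e^{-at}$ preserves these bounds. The factorization of $p$ gives
\begin{equation}\label{conv}
\tau K(t)=\int_0^t\e^{-a(t-\sigma)}S(\sigma)\dd\sigma,\qquad \tau(K''+2\mu K'+\omega^2K)=\e^{-at}.
\end{equation}

If $r\leqslant1$, then $\tau K^{(j)}=\int_0^t\e^{-a(t-\sigma)}S^{(j)}(\sigma)\dd\sigma+O(\e^{-at})$, which proves \eqref{K}. If $r\geqslant1$, the first identity in \eqref{conv} gives $|K|\lesssim r^{-1}\e^{-ct}$ and $\tau K^{(j)}=S^{(j-1)}-\tau aK^{(j-1)}$. By induction, $|K^{(j)}|\lesssim r^{j-2}\e^{-ct}$ for $j\geqslant1$. The second identity in \eqref{conv} then gives this bound for $j=0$.
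\end{proof}

\subsection{Representation and estimates of solutions}\label{S:rep}
Let $s\geqslant0$, $(\psi_0,\psi_1,\psi_2)\in\A_s$ and $f\in\Ct([0,\infty),H^{s+1})$. Consider \eqref{JMGT} with right-hand side $\partial_tf$, in the sense of distributions. Its unique solution in
\[
Z_s:=\Ct([0,\infty),H^{s+2})\cap\Ct^1([0,\infty),H^{s+1})\cap\Ct^2([0,\infty),H^s)
\]
is $\psi=L+\W f$, where $g:=\psi_1+\tau\psi_2-f(0)$ and
\begin{align}
\wh L&:=K\wh g+K'(\wh\psi_0+\tau\wh\psi_1)+(\tau K''+br^2K)\wh\psi_0,\label{L}\\
\W f(t)&:=\int_0^tK'(t-\sigma,|D|)f(\sigma)\dd\sigma.\notag
\end{align}
Indeed, $|K^{(j)}|\lesssim(1+t)\jr^{j-2}$ by \eqref{K} (for $j=0$ and $r\leqslant1$, integrate $K'$). By dominated convergence, $L,\W f\in Z_s$ and
\begin{equation}\label{dW}
\partial_t^\ell\W f(t)=\int_0^tK^{(\ell+1)}(t-\sigma,|D|)f(\sigma)\dd\sigma+\mathbf 1_{\{\ell=2\}}\frac{f(t)}\tau .
\end{equation}
The equation for $K$ and the value $K'''(0)=-\tau^{-2}$ show that $\W f$ solves the inhomogeneous equation with data $(0,0,f(0)/\tau)$, and that $L$ solves the MGT equation with data $(\psi_0,\psi_1,\psi_2-f(0)/\tau)$. Uniqueness holds because, on each ball $\{r\leqslant R\}$, the transformed MGT equation is an ODE in $L^2$ with bounded coefficients.

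\begin{prop}\label{P:lin}
Let $s\geqslant0$, and let $L$ be given by \eqref{L} with $\|(\psi_0,\psi_1,g)\|_{\A_s}\leqslant\epsilon$. Then, for $t\geqslant0$,
\[
\|\partial L(t)\|_{s+1,t}\lesssim\epsilon,\qquad\|\partial_t^\ell L(t)\|_{\dot H^k}\lesssim\epsilon\,\D_{n,k+\ell}(t).
\]
\end{prop}
\begin{proof}
Put $\Phi:=\jr^2|\wh\psi_0|+\jr|\wh\psi_1|+|\wh g|$, so that $\|\jr^s\Phi\|_{L^2}+\sup_{r\leqslant1}\Phi\lesssim\epsilon$. Raising $j$ by one multiplies the right-hand side of \eqref{K} by at most $\jr$. Hence $\partial_t^j\wh L$ obeys the bound \eqref{K} multiplied by $\Phi$, and \eqref{absorb} gives
\[
r|\wh L|+|\wh L_t|\lesssim\jr^{-1}\e^{-c\rho t}\Phi,\qquad|\wh L_{tt}|\lesssim(1+t)^{-\frac12}\e^{-c\rho t}\Phi .
\]
Now \eqref{heat} and \eqref{read} give every claim except the one with $k=\ell=0$. In that case the region $r\geqslant1$ is controlled by $\|\nabla L\|_{L^2}$. On $r\leqslant1$, integrating $\wh L_t$ gives the additional bound $|\wh L|\lesssim\epsilon(1+t)$. Therefore
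\[
\int_{r\leqslant1}|\wh L|^2\dd\xi\lesssim\epsilon^2(1+t)^{2-n}+\epsilon^2\int_{1/(1+t)}^1r^{n-3}\e^{-c(1+t)r^2}\dd r\lesssim\epsilon^2\,\D_{n,0}(t)^2.\qedhere
\]
\end{proof}

\subsection{First- and second-order profiles for the MGT equation}
This subsection is not needed for global existence. The Gaussian factor in $\wh J_j$ gives
\begin{equation}\label{J}
(1+r^2t)|\wh J_j|\lesssim t^{\frac{1-j}2}\jr^{-2}\e^{-c\rho t}\qquad(j\geqslant1,\ t\geqslant1).
\end{equation}

\begin{prop}
For each integer $j\geqslant0$, uniformly in $t\geqslant1$ and $r>0$,
\begin{align}
\big|K^{(j)}-\wh J_j\big|&\lesssim t^{-\frac j2}\jr^{j-2}\e^{-c\rho t},\label{K1}\\
\Big|K^{(j)}-\wh J_j-\Big(\gamma r^2t+\frac{j\delta}2-\tau\Big)\wh J_{j+1}\Big|&\lesssim t^{-\frac{j+1}2}\jr^{j-2}\e^{-c\rho t}.\label{K2}
\end{align}
\end{prop}
\begin{proof}
By \eqref{J} it suffices to prove \eqref{K2}. For $r$ bounded away from zero, every term on the left is $O(\jr^{j-2}\e^{-ct})$. So let $r$ be small. From \eqref{coef} we obtain, in this order,
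\[
\tau a=1+O(r^2),\qquad\mu=\tfrac\delta2r^2+O(r^4),\qquad\omega^2=\frac{r^2}{1-2\tau\mu}=r^2+\tau\delta r^4+O(r^6).
\]
Thus $\nu:=\sqrt{\omega^2-\mu^2}=r+\gamma r^3+O(r^5)$. With $\lambda:=-\mu+i\nu$ we have $S=\nu^{-1}\operatorname{Im}\e^{\lambda t}$, and \eqref{conv} gives
\[
K^{(j)}=\operatorname{Im}\frac{\lambda^j\e^{\lambda t}}{\tau\nu(\lambda+a)}+\frac{(-a)^j\e^{-at}}{\tau|\lambda+a|^2}.
\]
The last term is $O(\e^{-ct})$. For the first, we use
\begin{align*}
\frac{\lambda^j}{\tau\nu(\lambda+a)}&=\frac{(ir)^j}r\Big(1+ir\Big(\frac{j\delta}2-\tau\Big)+O(r^2)\Big),\\
\e^{\lambda t}&=\e^{irt-\frac\delta2r^2t}(1+i\gamma r^3t)+O(r^2\e^{-cr^2t}).
\end{align*}
The second line follows from $|\e^z-1-z|\leqslant|z|^2\e^{|z|}$ with $z=i\gamma r^3t+O(r^4t)$, since $|z|\leqslant\delta r^2t/4$ for small $r$. Multiplying and taking imaginary parts, we see that the left-hand side of \eqref{K2} is $O(r^{j+1}\e^{-cr^2t}+\e^{-ct})$. Now apply \eqref{absorb}.
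\end{proof}

For $M,N\in\R$ and $P\in\R^n$, define the second-order profile
\[
\Psi_\ell[M,N,P]:=\Big(N+\frac{\ell\delta}2M-\gamma Mt\Delta\Big)J_{\ell+1}-P\cdot\nabla J_\ell .
\]
The solution of the MGT equation is the case $g=\psi_1+\tau\psi_2$, $h=\psi_0-\tau^2\psi_2$ of the next theorem.

\begin{theorem}\label{T:lin}
Under the assumptions of Proposition \ref{P:lin}, put $h:=\psi_0+\tau\psi_1-\tau g$.
\begin{description}
\item[(i)] For $t\geqslant1$,
\begin{align*}
\|\partial_t^\ell L-J_\ell*g\|_{\dot H^k}&\lesssim\epsilon\,\D_{n,k+\ell+1}(t),\\
\big\|\partial_t^\ell L-J_\ell*g-J_{\ell+1}*\big(h+\tfrac{\ell\delta}2g-\gamma t\Delta g\big)\big\|_{\dot H^k}&\lesssim\epsilon\,\D_{n,k+\ell+2}(t).
\end{align*}
\item[(ii)] With $M:=\int g\dd x$, we have $\|\partial_t^\ell L-MJ_\ell\|_{\dot H^k}=o(\D_{n,k+\ell}(t))$ as $t\to\infty$.
\item[(iii)] If also $|x|g\in L^1$, then with $N_0:=\int h\dd x$ and $P:=\int xg\dd x$,
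\[
\|\partial_t^\ell L-MJ_\ell-\Psi_\ell[M,N_0,P]\|_{\dot H^k}=o(\D_{n,k+\ell+1}(t))\quad\text{as }t\to\infty .
\]
\end{description}
\end{theorem}
\begin{proof}
Differentiate \eqref{L} $\ell$ times, and apply \eqref{K2}, \eqref{K1} and \eqref{K} to its three terms respectively. The Fourier transform of the second difference in (i) is then $O(t^{-(\ell+1)/2}\jr^{\ell-2}\e^{-c\rho t}\Phi)$. By \eqref{J}, the first difference obeys the same bound with $t^{-\ell/2}$. So (i) follows from \eqref{heat} and \eqref{read}.

The functions $\wh g-M$ and $\wh h-N_0$ are bounded and tend to zero as $\xi\to0$. If $|x|g\in L^1$, the same is true of $(\wh g-M+iP\cdot\xi)/r$. Hence (ii) follows from (i) and Proposition \ref{P:waves}(b). For (iii), apply that proposition to the three multipliers $r\wh J_\ell$, $\wh J_{\ell+1}$ and $tr^2\wh J_{\ell+1}$.
\end{proof}

Parts (a) and (c) of Proposition \ref{P:waves} give the exact sizes of $MJ_\ell$ and $\Psi_\ell$. With (ii) and (iii), they yield the optimal two-sided estimates for $\partial_t^\ell L$ and $\partial_t^\ell L-MJ_\ell$ whenever the respective profile is nonzero (compare \cite[Theorem 2.3]{CT}).

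\section{Global existence of Sobolev solutions to the JMGT equation}\label{S:exist}
\subsection{Main result}
\begin{theorem}[{\cite[Theorem 3.1]{CT}}]\label{T:exist}
Let $n\geqslant1$ and $s>(n/2-1)^+$. If $\epsilon:=\|(\psi_0,\psi_1,\psi_2)\|_{\A_s}$ is small enough, then \eqref{JMGT} has a unique solution $\psi\in Z_s$, and
\[
\|\partial_t^\ell\psi(t)\|_{\dot H^k}\lesssim\epsilon\,\D_{n,k+\ell}(t)\qquad(t\geqslant0)
\]
for $\ell=0,1,2$ and $0\leqslant k\leqslant s+2-\ell$ with $k+\ell\notin(0,1)$.
\end{theorem}
The estimates listed in \cite{CT} are the cases $k=0$, $k=s+2-\ell$ and $(\ell,k)=(0,1)$.

\subsection{Plan of the proof}
Put $m:=s+1>n/2$. Let $X$ be the Banach space of $\R^{1+n}$-valued functions $V\in\Ct([0,\infty),H^m)$ with
\[
\|V\|_X:=\sup_{t\geqslant0}\|V(t)\|_{m,t}<\infty .
\]
In view of \eqref{prod}, we measure source terms $f\in\Ct([0,\infty),H^m\cap L^1)$ by
\[
[f]:=\sup_{t\geqslant0}\,(1+t)^{\frac n2}\big(\|f(t)\|_{m,t}+\|f(t)\|_{L^1}\big).
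\]
Step A estimates $\W f$ in terms of $[f]$, and Step B finds $\partial\psi$ as a fixed point in $X$. The dimension matters only through
\[
\Lambda(t):=1+\int_0^t(1+\sigma)^{-\frac n2}\dd\sigma,\qquad\text{which satisfies}\quad(1+t)^{1-\frac n2}\leqslant\Lambda(t)\leqslant2\sqrt{1+t}.
\]

\subsection{Step A. Estimate of the Duhamel term}
\begin{prop}\label{P:duh}
For $\ell=0,1,2$ and $t\geqslant0$,
\[
\|\partial_t^\ell\W f(t)\|_{m+1-\ell,t}\lesssim(1+t)^{-\frac\ell2}\Lambda(t)\,[f].
\]
\end{prop}
\begin{proof}
We may assume $[f]=1$. Split the integral in \eqref{dW} at $t/2$. For $\sigma\leqslant t/2$, \eqref{K} and \eqref{absorb} give $|K^{(\ell+1)}(t-\sigma)|\lesssim(1+t)^{-\ell/2}\jr^{\ell-1}\e^{-c\rho t}$. By \eqref{heat},
\begin{equation}\label{early}
\|K^{(\ell+1)}(t-\sigma,|D|)f(\sigma)\|_{m+1-\ell,t}\lesssim(1+t)^{-\frac\ell2}(1+\sigma)^{-\frac n2},
\end{equation}
whose integral over $[0,t/2]$ has the required size.

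For $t/2\leqslant\sigma\leqslant t$ we have $\|f(\sigma)\|_{m,t}\lesssim(1+t)^{-n/2}$. Put $u:=t-\sigma$. Using \eqref{K}, and then $(1+t)\rho\leqslant1+t\rho\leqslant1+t$, we get
\begin{align*}
w_t^{1-\ell}|K^{(\ell+1)}(u)|&\lesssim(1+t\rho)^{\frac{1-\ell}2}\big(\rho^{\frac\ell2}\e^{-c\rho u}+\e^{-cu}\big)\\
&\leqslant(1+t)^{-\frac\ell2}\big(\sqrt{1+t\rho}\,\e^{-c\rho u}+(1+t)\e^{-cu}\big)\\
&\lesssim(1+t)^{-\frac\ell2}\big(\sqrt{t/u}+(1+t)\e^{-cu}\big).
\end{align*}
The last bound is independent of $\xi$, and its integral over $0<u<t/2$ is $O((1+t)^{1-\ell/2})$. Let $R_\ell(t)$ denote the right-hand side of \eqref{dW} with the integral restricted to $[t/2,t]$. We conclude that
\begin{equation}\label{late}
\|R_\ell(t)\|_{m+1-\ell,t}\lesssim(1+t)^{-\frac\ell2}(1+t)^{1-\frac n2},
\end{equation}
since for $\ell=2$ the term $f(t)/\tau$ obeys this bound too. This proves the proposition.
\end{proof}

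\subsection{Step B. The fixed point argument}
\begin{proof}[Proof of Theorem \ref{T:exist}]
Let $\epsilon\leqslant1$, and define $L$ by \eqref{L} with
\begin{equation}\label{g}
g:=\psi_1+\tau\psi_2-Q(\psi_1,\nabla\psi_0).
\end{equation}
By \eqref{prod} at $t=0$ we have $\|g\|_{H^s\cap L^1}\lesssim\epsilon$, so $\|\partial L\|_X\lesssim\epsilon$ by Proposition \ref{P:lin}. Proposition \ref{P:duh} for $\ell=0,1$, together with \eqref{read} and $\Lambda\leqslant2\sqrt{1+t}$, gives $\|\partial\W f\|_X\lesssim[f]$. Since $Q$ is a quadratic form, \eqref{prod} shows that the map $\mathcal NV:=\partial L+\partial\W Q(V)$ satisfies
\[
\|\mathcal NV\|_X\leqslant C\epsilon+C\|V\|_X^2,\qquad
\|\mathcal NV-\mathcal N\widetilde V\|_X\leqslant C\big(\|V\|_X+\|\widetilde V\|_X\big)\|V-\widetilde V\|_X .
\]
For small $\epsilon$ it is a contraction of the ball $\|V\|_X\leqslant2C\epsilon$. Let $V$ be its fixed point, and put
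\[
F:=Q(V),\qquad\psi:=L+\W F .
\]
Then $\partial\psi=V$ and $V(0)=\partial L(0)=(\psi_1,\nabla\psi_0)$, so $g=\psi_1+\tau\psi_2-F(0)$. By Subsection \ref{S:rep}, $\psi$ lies in $Z_s$ and solves \eqref{JMGT}.

Since $[F]\lesssim\epsilon^2$, Proposition \ref{P:duh} and \eqref{read} give
\begin{equation}\label{WF}
\|\partial_t^\ell\W F(t)\|_{\dot H^k}\lesssim\epsilon^2\Lambda(t)(1+t)^{-\frac{k+\ell}2-\frac n4}\lesssim\epsilon^2\frac{\Lambda(t)}{\sqrt{1+t}}\,\D_{n,k+\ell}(t).
\end{equation}
Together with Proposition \ref{P:lin}, this proves the stated estimates.

Let $\widetilde\psi\in Z_s$ be any other solution, not necessarily small. Then $\widetilde\psi=L+\W Q(\partial\widetilde\psi)$ by Subsection \ref{S:rep}. As $|K''|+r|K'|\lesssim1$ and $H^m$ is an algebra, $y(t):=\|\partial\psi(t)-\partial\widetilde\psi(t)\|_{H^m}$ satisfies $y(t)\leqslant C_T\int_0^ty(\sigma)\dd\sigma$ on every interval $[0,T]$. Gronwall's inequality gives $y=0$, so $\widetilde\psi=\psi$.
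\end{proof}

\section{Large-time profiles of the global solution}
Let $\psi$ be the solution from Theorem \ref{T:exist}, let $F=Q(\partial\psi)$, and let $g$ be given by \eqref{g}. Put
\[
M:=\int_{\R^n}g\dd x=\int_{\R^n}\Big(\psi_1+\tau\psi_2-\frac B{2A}\psi_1^2-|\nabla\psi_0|^2\Big)\dd x .
\]

\subsection{First-order approximation}
\begin{theorem}\label{T:first}
Let $n\geqslant2$, or let $n=1$ and $k=\ell=0$. Then
\[
\|\partial_t^\ell\psi(t)-MJ_\ell(t)\|_{\dot H^k}=o(\D_{n,k+\ell}(t))\quad\text{as }t\to\infty .
\]
If $M\neq0$, then $\|\partial_t^\ell\psi(t)\|_{\dot H^k}\approx|M|\,\D_{n,k+\ell}(t)$ for large $t$.
\end{theorem}
\begin{proof}
By \eqref{WF}, the Duhamel term is $o(\D_{n,k+\ell})$. Indeed, $\Lambda(t)=o(\sqrt t)$ if $n\geqslant2$, while for $n=1$ and $k=\ell=0$ the first bound in \eqref{WF} is $O(t^{1/4})$. Now use Theorem \ref{T:lin}(ii) and Proposition \ref{P:waves}(a).
\end{proof}

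\subsection{Second-order approximation}
Assume now that $|x|g\in L^1$. Since $\psi_1$ and $\nabla\psi_0$ are bounded, this holds if $|x|(|\nabla\psi_0|+|\psi_1|+|\psi_2|)\in L^1$. That is the setting of \cite[Theorem 4.2]{CT}, whose profile contains the first moment of $\psi_2$. For $n\geqslant3$, the bound $\|F(\sigma)\|_{L^1}\lesssim(1+\sigma)^{-n/2}$ allows us to define
\[
P:=\int_{\R^n}xg\dd x,\qquad N:=\int_{\R^n}\big(\psi_0-\tau^2\psi_2+\tau F(0)\big)\dd x+\int_0^\infty\!\!\int_{\R^n}F\dd x\dd\sigma .
\]

\begin{theorem}\label{T:second}
Let $n\geqslant3$ and $|x|g\in L^1$. Then
\[
\|\partial_t^\ell\psi-MJ_\ell-\Psi_\ell[M,N,P]\|_{\dot H^k}=o(\D_{n,k+\ell+1}(t))\quad\text{as }t\to\infty .
\]
If $C_\ell:=|\gamma M|+|N+\frac{\ell\delta}2M|+|P|\neq0$, then $\|\partial_t^\ell\psi-MJ_\ell\|_{\dot H^k}\approx C_\ell\,\D_{n,k+\ell+1}(t)$ for large $t$.
\end{theorem}
\begin{proof}
Write $\D:=\D_{n,k+\ell+1}(t)$. The first integral in $N$ is the constant $N_0$ of Theorem \ref{T:lin}(iii). By that result and Proposition \ref{P:waves}(c), it suffices to prove
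\[
\Big\|\partial_t^\ell\W F-J_{\ell+1}\int_0^\infty\wh F(\sigma,0)\dd\sigma\Big\|_{\dot H^k}=o(\D).
\]
By \eqref{late} and $\|J_{\ell+1}\|_{\dot H^k}\lesssim\D$, the times $\sigma\geqslant t/2$ contribute $O(t^{1-n/2}\D)$ to both terms. The rest is at most
\[
\int_0^{t/2}\big\|r^k\big(K^{(\ell+1)}(t-\sigma)\wh F(\sigma,\xi)-\wh J_{\ell+1}(t)\wh F(\sigma,0)\big)\big\|_{L^2}\dd\sigma .
\]
By \eqref{early}, the integrand is $O((1+\sigma)^{-n/2}\D)$. By dominated convergence, we need only show that it is $o(\D)$ for each fixed $\sigma$.

From \eqref{K1}, \eqref{J} and $\partial_t\wh J_j=\wh J_{j+1}+\frac\delta2\wh J_{j+2}$, we get for $t\geqslant2+2\sigma$
\[
|K^{(\ell+1)}(t-\sigma)-\wh J_{\ell+1}(t)|\lesssim(1+\sigma)\,t^{-\frac{\ell+1}2}\jr^{\ell-1}\e^{-c\rho t}.
\]
By \eqref{heat} and \eqref{read}, replacing $K^{(\ell+1)}(t-\sigma)$ with $\wh J_{\ell+1}(t)$ therefore costs $O(t^{-1/2}\D)$. What remains is $\|r^k(\wh F(\sigma,\xi)-\wh F(\sigma,0))\wh J_{\ell+1}(t)\|_{L^2}$. Since $F(\sigma)\in L^1$, this is $o(\D)$ by Proposition \ref{P:waves}(b).
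\end{proof}

\begin{remark}\label{R:corr}
The profile theorems above have the same rates and ranges of $n,s,k,\ell$ as those in the arXiv text of \cite{CT}. They differ from the printed statements in three ways.
\begin{enumerate}
\item The Duhamel formula in \cite{CT} uses the kernel $\tau K$ in place of $K$. This leads to the coefficient $\int(\psi_1+\tau\psi_2-\tau F(0))\dd x$ in place of $M$. By Proposition \ref{P:waves}(a), only one coefficient can be correct. As a check on ours, the equation at $\xi=0$ says that $\tau\wh\psi_{tt}+\wh\psi_t-\wh F$ is constant, and its value is $M$. The same factor affects $N$ and $P$. Several second-order signs also change, including those of $P$ and $\iint F$.
\item The condition $C_\ell\neq0$ is necessary as well as sufficient for the last lower bound, because $C_\ell=0$ means $\Psi_\ell=0$. The term $\ell\delta M/2$ is absent from the condition in \cite{CT}, which matters only if $\delta=4\tau$. The matching upper bound must involve $|P|$, which the $\A_s$ norm does not control.
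\item Theorem \ref{T:lin}(i) is stated for $t\geqslant1$. It cannot hold down to $t=0$ in general, since $J_1(0)*g=g$ need not lie in $H^{s+1}$.
\end{enumerate}
None of this affects the statement of Theorem \ref{T:exist}.
\end{remark}

\section{Final remarks}
The proofs use only that $Q$ is a real quadratic form in $\partial\psi$, so they also cover the Westervelt nonlinearity. For $n=1$ we have $\Lambda(t)\approx\sqrt{1+t}$. This is just enough for the contraction, but it does not make the derivatives of $\W F$ negligible. As in \cite{CT}, no profile for the derivatives of the nonlinear solution is claimed in that dimension. The limit $\tau\downarrow0$, discussed in the closing remarks of \cite{CT}, is a separate question and is not treated here.

\appendix
\section{Norms of diffusion-waves}
The following facts are essentially known \cite{Ike,IO,CT}. We include the proof for completeness.

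\begin{prop}\label{P:waves}
Let $\ell\geqslant0$ be an integer and let $k\geqslant0$. In (a) and (b), assume $k+\ell\notin(0,1)$. As $t\to\infty$:
\begin{description}
\item[(a)] $\|J_\ell\|_{\dot H^k}\approx\D_{n,k+\ell}(t)$;
\item[(b)] $\|r^k\phi\,\wh J_\ell\|_{L^2}=o(\D_{n,k+\ell}(t))$ if $\phi$ is bounded and $\phi(\xi)\to0$ as $\xi\to0$;
\item[(c)] $\|\Psi_\ell[M,N,P]\|_{\dot H^k}\approx\big(|\gamma M|+|N+\frac{\ell\delta}2M|+|P|\big)\D_{n,k+\ell+1}(t)$.
\end{description}
\end{prop}
\begin{proof}
(a) The substitution $\eta=\sqrt t\,\xi$ gives
\[
\|J_\ell\|_{\dot H^k}^2=t^{1-k-\ell-\frac n2}\int_{\R^n}|\eta|^{2(k+\ell-1)}\e^{-\delta|\eta|^2}\sin^2\Big(\sqrt t\,|\eta|+\frac{\ell\pi}2\Big)\dd\eta .
\]
If $k+\ell+n/2>1$, the weight is integrable. The Riemann-Lebesgue lemma in the radial variable then lets us replace $\sin^2$ by $1/2$ in the limit. Otherwise $k=\ell=0$ and $n\leqslant2$, and
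\[
\|J_0\|_{L^2}^2\approx t^{2-n}\int_0^\infty y^{n-3}\e^{-\delta y^2/t}\sin^2y\dd y .
\]
For $n=1$ the integral tends to $\pi/2$. For $n=2$ the part $1\leqslant y\leqslant\sqrt t$ is comparable to $\ln t$, and the rest is bounded.

(b) Fix $r_0>0$. By (a), the region $r\leqslant r_0$ contributes $\lesssim\D_{n,k+\ell}(t)\sup_{r\leqslant r_0}|\phi|$. The contribution of $r\geqslant r_0$ decays exponentially. Let $t\to\infty$ and then $r_0\to0$.

(c) The real and imaginary parts of $\wh\Psi_\ell$ are $(N+\frac{\ell\delta}2M+\gamma Mr^2t)\wh J_{\ell+1}$ and $-(P\cdot\xi)\wh J_\ell$. As in (a),
\[
t^{k+\ell+\frac n2}\|\Psi_\ell\|_{\dot H^k}^2\to\frac12\int_{\R^n}|\eta|^{2(k+\ell)}\e^{-\delta|\eta|^2}\Big[\Big(N+\frac{\ell\delta}2M+\gamma M|\eta|^2\Big)^2+\frac{(P\cdot\eta)^2}{|\eta|^2}\Big]\dd\eta .
\]
The limit is a positive definite quadratic form in $(\gamma M,N+\frac{\ell\delta}2M,P)$.
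\end{proof}

\end{document}
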